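\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{maintheorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{maindefinition}[maintheorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for spaces of rational maps]
      {Short proofs of the quotient and flexibility theorems
       for cubic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_d$ be the manifold of rational maps of degree~$d$.
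Hanysz proved that the categorical quotient of $R_3$ by pre- and
postcomposition with M\"obius transformations is $\C$, and that $R_3$ is
strongly dominable and strongly $\C$-connected.
We give elementary proofs of all three theorems.
The first comes from the normal form $x^2+tx+1/x$, on which the quotient
map is $t^3$.
The other two come from exponentiating the numerator modulo the
denominator, which yields an explicit surjective holomorphic submersion
$\C^{2d+2}\to R_d$ for every $d\geq1$.
The proofs use neither geometric invariant theory nor Oka theory.
\end{abstract}

\maketitle

{\scriptsize
\tableofcontents
}

\section{Introduction and statement of results}

The holomorphic maps $\PP^1\to\PP^1$ of degree~$d$ form a complex
manifold $R_d$ of dimension $2d+1$.
The group $G=\PSL_2(\C)\times\PSL_2(\C)$ acts on it:
the pair $(\alpha,\beta)$ takes $f$ to $\alpha^{-1}\circ f\circ\beta$.
We call two maps \emph{equivalent} if they lie in one orbit.
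Hanysz~\cite{Hanysz} computed the quotient of $R_3$ by this action, and
used the action to show that $R_3$ receives many holomorphic maps from
Euclidean spaces.
The purpose of this paper is to obtain his three main results
\cite[Theorems~1.6--1.8]{Hanysz} by short, direct arguments.

\begin{maindefinition}
A $G$-invariant holomorphic map $\pi\colon R_3\to Y$ is a
\emph{categorical quotient} if every $G$-invariant holomorphic map from
$R_3$ to a (Hausdorff) complex space $Z$ equals $h\circ\pi$ for a unique
holomorphic map $h\colon Y\to Z$.
\end{maindefinition}

\begin{maindefinition}
A complex manifold $X$ is \emph{strongly dominable} if each of its points
is $\phi(0)$ for some holomorphic map $\phi\colon\C^n\to X$ with
$d\phi_0$ surjective.
It is \emph{strongly $\C$-connected} if any two of its points lie in the
image of one holomorphic map $\C\to X$.
\end{maindefinition}

\begin{maintheorem}\label{thm:quotient}
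The action of $G$ on $R_3$ has categorical quotient $\C$.
The quotient map takes
\[
f=\frac{p}{q}=\frac{p_3x^3+p_2x^2+p_1x+p_0}{q_3x^3+q_2x^2+q_1x+q_0}
\]
to
\begin{equation}\label{eq:pi}
\pi(f)=\frac{(3p_3q_0-p_2q_1+p_1q_2-3p_0q_3)^3}{\Res(p,q)},
\end{equation}
where $\Res$ is the resultant of $p$ and $q$ as binary cubic forms.
\end{maintheorem}

\begin{proof}[Overview of proof]
The function $\pi$ is invariant (Section~\ref{subs:invariant}).
The line of maps $f_t=x^2+tx+1/x$ meets every orbit but one, and
$\pi(f_t)=t^3$ (Section~\ref{subs:normal}).
An invariant map is therefore determined by its restriction to this line,
where it is a function of $t^3$ (Section~\ref{subs:quotient}).
\end{proof}

The next two theorems are Hanysz's when $d=3$.
Our argument is the same in every degree.

\begin{maintheorem}\label{thm:dominable}
For each $d\geq1$ there is a surjective holomorphic submersion
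$\Psi\colon\C^{2d+2}\to R_d$.
In particular, $R_d$ is strongly dominable.
\end{maintheorem}

\begin{proof}[Overview of proof]
A polynomial is coprime to $q$ exactly when it is a unit of $\C[x]/(q)$,
and the units of this algebra are exactly the exponentials
(Section~\ref{subs:exp}).
Writing numerators as exponentials thus removes the coprimality
constraint, and gives $\Psi$ (Section~\ref{subs:submersion}).
\end{proof}

\begin{maintheorem}\label{thm:connected}
For each $d\geq1$, the manifold $R_d$ is strongly $\C$-connected.
\end{maintheorem}

\begin{proof}
As in \cite{Hanysz}, this follows from surjectivity:
the entire curve $t\mapsto\Psi(v+t(w-v))$ passes through $\Psi(v)$ and
$\Psi(w)$.
\end{proof}

Appendix~\ref{app:oka}, which is not needed for these theorems, uses the
same exponentials to reprove the recent result that every $R_d$ is an Oka
manifold.

\section{Context: rational maps and earlier proofs}

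\subsection{The space of rational maps}

Write $f\in R_d$ as $p/q$, where $p$ and $q$ are coprime polynomials
whose larger degree is~$d$.
The coefficients of $p$ and $q$ are homogeneous coordinates for $f$.
They identify $R_d$ with the open subset of $\PP^{2d+1}$ on which the
homogenisations of $p$ and $q$ in degree~$d$ have nonzero resultant.
The action of $G$ is induced by two actions of $\SL_2(\C)$ on such pairs
of forms: substitution in the two variables, and replacement of $p$ and
$q$ by linear combinations.

\subsection{Earlier proofs and related ideas}

Hanysz builds his quotient map from the cross-ratios of the critical
points and critical values.
He symmetrises over their orderings, extends the result across the locus
where critical points collide, and identifies it with the quotient
provided by Snow's theory~\cite{Snow}.
Mattarei and Pizzato \cite[Section~4]{MP} also classify the orbits by
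cross-ratios.
We normalise one fibre of $f$ instead of three critical points, so that
collisions of critical points need no analysis.
The two polynomials in \eqref{eq:pi} are classical invariants of a pencil
of binary cubics, a subject treated by Newstead~\cite{Newstead}, and
restricting invariants to a normal form is a standard device.

For dominability, Hanysz finds a two-parameter family meeting every
orbit, checks that it is transverse to the orbits, and dominates its
parameter space, the complement of a conic.
Two other proofs appeared in 2026, both by way of the Oka property, which
implies strong dominability and strong $\C$-connectedness.
Xie \cite[Theorem~1.3]{Xie} treats $R_3$ through his theorem on
complements of cubic hypersurfaces.
An, Du, Guo, Wang and Xie \cite[Proposition~4.4]{Ubiquitous} treat all
$R_d$.
They obtain a dense Oka open subset from the Euclidean algorithm, and
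rely on their general theorem that the Oka property extends across proper
analytic subsets \cite[Theorem~1.9]{Local}.
Our parametrisation reaches every point directly, so no extension theorem
is required.

The ingredients of Section~\ref{section:dominating} are familiar in other
settings.
Multiplying a numerator by an exponential modulo the denominator occurs
in Atiyah and Hitchin's work on monopoles~\cite{AH}, and in the flows of
the Toda lattice (see~\cite{FG}).
Fibrewise exponential maps are used in \cite[Section~2]{Ubiquitous} to
dominate families of connected Lie groups.
The contribution here is to observe that, for the groups of units of the
algebras $\C[x]/(q)$, a single explicit exponential proves
Theorems~\ref{thm:dominable} and~\ref{thm:connected}.

\section{Degree 3: the categorical quotient}

\subsection{An invariant function}\label{subs:invariant}

Regard $p=\sum p_ix^iy^{3-i}$ and $q=\sum q_ix^iy^{3-i}$ as binary forms,
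and put
\[
J(p,q)=3p_3q_0-p_2q_1+p_1q_2-3p_0q_3 .
\]
For linear forms $\ell=ax+by$ and $m=a'x+b'y$, write $[\ell,m]=ab'-a'b$.
If $p$ is the product of three linear forms $\ell_i=a_ix+b_iy$, and $q$
is the product of three linear forms $m_j=a_j'x+b_j'y$, then the
resultant is
\begin{equation}\label{eq:res}
\Res(p,q)=\prod_{i,j}[\ell_i,m_j]
=\prod_i q(-b_i,a_i)=\prod_j p(b_j',-a_j').
\end{equation}

\begin{lemma}\label{lemma:invariant}
The function $\pi=J^3/\Res$ is holomorphic and $G$-invariant on $R_3$.
\end{lemma}

\begin{proof}
Both $J^3$ and $\Res$ are homogeneous polynomials of degree~6 in $(p,q)$,
and $\Res$ has no zero on $R_3$. So $\pi$ is well defined and holomorphic.

A substitution of determinant~1 preserves $[\ell,m]$, and hence $\Res$.
It also preserves $J$, because $J$ is bilinear, cubes of linear forms
span the cubic forms, and $J(\ell^3,m^3)=3[\ell,m]^3$ by the binomial
theorem.

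The other action of $\SL_2(\C)$ is generated by adding a multiple of $p$
to $q$, or of $q$ to $p$.
These operations preserve $J$, which is alternating.
They preserve $\Res$ by the last two expressions in \eqref{eq:res}.
\end{proof}

\subsection{A normal form}\label{subs:normal}

For $t\in\C$, define $f_t\in R_3$ by
\[
f_t(x)=x^2+tx+\frac1x .
\]
The corresponding forms are $p=x^3+tx^2y+y^3$ and $q=xy^2$, for which
$J=-t$ and $\Res=p(0,-1)\,p(1,0)^2=-1$.
With $\omega=e^{2\pi i/3}$, we have
\begin{equation}\label{eq:ft}
\pi(f_t)=t^3,\qquad f_{\omega t}(\omega x)=\omega^2f_t(x).
\end{equation}
In particular, $f_{\omega t}$ is equivalent to $f_t$.

\begin{lemma}\label{lemma:normal}
A map $f\in R_3$ with a simple critical point is equivalent to some
$f_t$, and any other map in $R_3$ is equivalent to $x^3$.
The union of the orbits of the $f_t$ is dense in $R_3$.
\end{lemma}

\begin{proof}
The fibre of $f$ through a simple critical point consists of that point,
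with multiplicity~2, and one other point.
Move these points to $\infty$ and $0$ respectively, and move their common
image to $\infty$.
Then $f=ax^2+bx+c+k/x$ with $ak\neq0$.
If $\lambda^3=k/a$, then
\[
\frac{f(\lambda x)-c}{a\lambda^2}=f_t(x),\qquad t=\frac{b}{a\lambda}.
\]

If no critical point is simple, the Riemann--Hurwitz formula gives two
points of local degree~3, necessarily with different images.
Moving both the points and their images to $0$ and $\infty$ makes $f$ a
multiple of $x^3$.

Finally, $x^3$ is the limit as $\varepsilon\to0$ of the maps
$x^3+\varepsilon x^2$, which have a simple critical point at~$0$.
The closure of the union is $G$-invariant, so it contains the remaining
orbit.
\end{proof}

\subsection{The quotient map}\label{subs:quotient}

Theorem~\ref{thm:quotient} is the case $\Omega=\C$ of the following
statement.

\begin{proposition}
Let $\Omega\subset\C$ be open, and let $F\colon\pi^{-1}(\Omega)\to Z$ be
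a $G$-invariant holomorphic map to a complex space.
Then $F=h\circ\pi$ for a unique holomorphic map $h\colon\Omega\to Z$.
\end{proposition}

\begin{proof}
By \eqref{eq:ft}, the holomorphic map $t\mapsto F(f_t)$ is defined
whenever $t^3\in\Omega$, and is unchanged by $t\mapsto\omega t$.
Hence $F(f_t)=h(t^3)$ for a unique map $h\colon\Omega\to Z$.
Local cube roots show that $h$ is holomorphic away from~$0$.
If $0\in\Omega$, embed a neighbourhood of $F(f_0)$ in some $\C^n$.
The Taylor series of $F(f_t)$ then contains only powers of $t^3$, so $h$
is holomorphic at $0$ too.

The invariant maps $F$ and $h\circ\pi$ agree at every $f_t$ in
$\pi^{-1}(\Omega)$, and hence on the orbits of these points.
By Lemma~\ref{lemma:normal} and continuity, they agree everywhere.
Uniqueness holds because $\pi$ is surjective, by \eqref{eq:ft}.
\end{proof}

The description of the orbits in \cite{Hanysz} follows as well.

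\begin{corollary}
Each fibre of $\pi$ other than $\pi^{-1}(27)$ is a single closed orbit.
The fibre $\pi^{-1}(27)$ consists of the closed orbit of $x^3$ and the
non-closed orbit of $x^3+x^2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lemma:normal} and \eqref{eq:ft}, the maps in a given fibre
that have a simple critical point form one orbit.
The only other orbit is that of $x^3$.
It is closed, since having a simple critical point is an open condition.
For $x^3+\varepsilon x^2$ we have $J=3$ and $\Res=1$, so $\pi=27$.
The maps with $\varepsilon\neq0$ therefore lie in one orbit, which has
$x^3$ in its closure.
\end{proof}

\section{Any degree: dominability and $\C$-connectedness}
\label{section:dominating}

Fix $d\geq1$.
Let $P\cong\C^d$ be the space of polynomials of degree less than~$d$, and
let $M=x^d+P\cong\C^d$ be the space of monic polynomials of degree~$d$.

\subsection{Exponentials modulo a polynomial}\label{subs:exp}

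For $q\in M$, make $P$ into the commutative algebra $\C[x]/(q)$ by
letting $u*_qv$ be the remainder of $uv$ on division by~$q$.
Its group of units is
\[
P_q^\times=\{r\in P: r\text{ is coprime to }q\}.
\]
Since $q$ is monic, the matrix $L_{q,u}$ of the linear map
$v\mapsto u*_qv$ has entries that are polynomials in the coefficients of
$q$ and~$u$.
The exponential of $u$ in this algebra,
\[
E_q(u)=1+u+\frac{u*_qu}{2!}+\cdots=\exp(L_{q,u})\,1\in P,
\]
is therefore a holomorphic function of $(q,u)\in M\times P$.

\begin{lemma}\label{lemma:exp}
For every $q\in M$, the map $E_q$ is a local biholomorphism of $P$ onto
$P_q^\times$.
\end{lemma}

\begin{proof}
Commutativity gives $E_q(u+v)=E_q(u)*_qE_q(v)$.
So $E_q$ is a homomorphism $P\to P_q^\times$, and its derivative at $u$
is multiplication by the unit $E_q(u)$, which is invertible.
Its image is thus an open subgroup of $P_q^\times$, and hence also a
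closed one.
But $P_q^\times$ is connected: it is the complement in $P$ of the
finitely many complex hyperplanes $\{r:r(z)=0\}$, where $z$ runs over the
roots of~$q$.
Hence $E_q$ is onto.
\end{proof}

\subsection{A surjective submersion}\label{subs:submersion}

\begin{proof}[Proof of Theorem~\ref{thm:dominable}]
The set $U=\{f\in R_d:f(\infty)\neq\infty\}$ is the part of $R_d$ in the
affine chart of $\PP^{2d+1}$ where the denominator is monic of
degree~$d$.
By division, each $f\in U$ is uniquely of the form $c+r/q$ with $c\in\C$,
$q\in M$ and $r\in P_q^\times$, and $(c,q,r)$ are holomorphic coordinates
on~$U$.
Define
\[
\Phi\colon\C\times M\times P\to U,\qquad
\Phi(c,q,u)=c+\frac{E_q(u)}{q}.
\]
In coordinates this is $(c,q,u)\mapsto(c,q,E_q(u))$, whose Jacobian
matrix is block triangular.
By Lemma~\ref{lemma:exp}, $\Phi$ is a surjective local biholomorphism.

For $s\in\C$, the automorphism $f\mapsto s+1/f$ of $R_d$ carries $U$ onto
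the set $\{f:f(\infty)\neq s\}$.
These sets cover $R_d$, so the holomorphic map
\[
\Psi\colon\C\times\C\times M\times P\to R_d,\qquad
\Psi(s,c,q,u)=s+\frac{q}{cq+E_q(u)},
\]
is surjective.
It is a submersion, because it is a local biholomorphism for each
fixed~$s$.
Finally, if $f=\Psi(w)$, then $z\mapsto\Psi(w+z)$ takes $0$ to $f$ and
has surjective derivative there.
\end{proof}

This also completes the proof of Theorem~\ref{thm:connected}.

\appendix

\section{The Oka property in every degree}\label{app:oka}

Hanysz asked whether every $R_d$ is Oka, and \cite{Ubiquitous} answers
this affirmatively.
We give a short proof for $d\geq1$ from two standard facts.
\begin{itemize}
\item[-] A manifold $X$ is Oka if there is a holomorphic map
$S\colon X\times\C^n\to X$ such that, for every $\xi\in X$, we have
$S(\xi,0)=\xi$ and $S(\xi,\cdot)$ is a submersion at~$0$.
This is due to Gromov~\cite{Gromov}; see
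\cite[Corollary~5.6.14]{Forstneric}.
\item[-] A holomorphic fibre bundle with Oka base and Oka fibre has Oka
total space \cite[Theorem~5.6.5]{Forstneric}.
\end{itemize}

The map $R_d\to\PP^1$, $f\mapsto f(\infty)$, is a holomorphic fibre
bundle.
Indeed, choose M\"obius transformations $\alpha_z$ with $\alpha_z(1)=z$,
depending holomorphically on $z$ near a given point of $\PP^1$.
Then $(z,f)\mapsto\alpha_z\circ f$, for $f$ in the fibre over~$1$, is a
local trivialisation.
Since $\PP^1$ is Oka, it suffices to treat this fibre, which is
\[
X=\{(p,q)\in M\times M: p\text{ and }q\text{ are coprime}\}.
\]
On $X$ we have $p-q\in P_q^\times$ and $q-p\in P_p^\times$.
So for $u,v\in P$ the formulae
\begin{align*}
\sigma_u(p,q)&=\bigl(q+E_q(u)*_q(p-q),\;q\bigr),\\
\tau_v(p,q)&=\bigl(p,\;p+E_p(v)*_p(q-p)\bigr)
\end{align*}
define maps $X\to X$.
The map $S((p,q),u,v)=\tau_v(\sigma_u(p,q))$ is holomorphic and equals
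$(p,q)$ at $u=v=0$.
Its derivative there with respect to $(u,v)$ is
\[
(u,v)\mapsto\bigl(u*_q(p-q),\;v*_p(q-p)\bigr),
\]
an automorphism of $P\times P$.
Hence $X$ is Oka, and so is $R_d$.

\begin{thebibliography}{99}

\bibitem{Local}
S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang and S.-Y.~Xie,
\emph{Local characterizations of Oka manifolds},
arXiv:2610.10475 (2026).

\bibitem{Ubiquitous}
S.~An, Y.-H.~Du, B.~Guo, P.-C.~Wang and S.-Y.~Xie,
\emph{Oka manifolds are ubiquitous},
arXiv:2610.10493 (2026).

\bibitem{AH}
M.~Atiyah and N.~Hitchin,
\emph{The geometry and dynamics of magnetic monopoles},
Princeton University Press, 1988.

\bibitem{FG}
L.~Faybusovich and M.~Gekhtman,
\emph{Poisson brackets on rational functions and multi-Hamiltonian
structure for integrable lattices},
Phys. Lett. A \textbf{272} (2000), 236--244.

\bibitem{Forstneric}
F.~Forstneri\v{c},
\emph{Stein manifolds and holomorphic mappings},
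2nd ed., Springer, 2017.

\bibitem{Gromov}
M.~Gromov,
\emph{Oka's principle for holomorphic sections of elliptic bundles},
J. Amer. Math. Soc. \textbf{2} (1989), 851--897.

\bibitem{Hanysz}
A.~Hanysz,
\emph{Holomorphic flexibility properties of the space of cubic rational
maps},
J. Geom. Anal. \textbf{25} (2015), 1620--1649; arXiv:1211.0765.

\bibitem{MP}
S.~Mattarei and M.~Pizzato,
\emph{Cubic rational expressions over a finite field},
arXiv:2104.00111 (2021).

\bibitem{Newstead}
P.~E.~Newstead,
\emph{Invariants of pencils of binary cubics},
Math. Proc. Cambridge Philos. Soc. \textbf{89} (1981), 201--209.

\bibitem{Snow}
D.~M.~Snow,
\emph{Reductive group actions on Stein spaces},
Math. Ann. \textbf{259} (1982), 79--97.

\bibitem{Xie}
S.-Y.~Xie,
\emph{Elliptic complements of cubic hypersurfaces},
arXiv:2608.02413 (2026).

\end{thebibliography}

\end{document}
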